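\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\mS}{\mathcal S}
\newcommand{\mW}{\mathcal W}
\newcommand{\mR}{\mathcal R}
\newcommand{\mF}{\mathcal F}
\newcommand{\mO}{\mathcal O}
\newcommand{\T}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{Nm}}
\newcommand{\diag}{\operatorname{diag}}

\title[An elementary construction of Fourier transforms]
{An elementary construction of the Fourier transforms on the basic
affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
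We give a short proof of the theorem of Gurevich and Kazhdan on the
action of the Weyl group on $L^2(U\backslash G)$, for a quasi-split
group $G$ over a non-archimedean local field. We also correct the
choice of the invariant dense subspace in its statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
\begin{itemize}
\item $F$ is a non-archimedean local field of any characteristic, with
  integers $\mO$, uniformizer $\varpi$ and residue field of order $q$.
  On a finite extension $L$ we use the normalized absolute value
  $|\cdot|_L$ and put $d^\times x=dx/|x|_L$.
\item $\mS_c(Y)$ is the space of compactly supported locally constant
  functions on $Y$.
\item $G$ is the group of $F$-points of a simply-connected quasi-split
  group, $B=TU$ is a Borel subgroup with modular character $\delta_B$,
  and $TU^{op}$ is the opposite one. For $w$ in the relative Weyl group
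  $W$ and $t\in T$ we put $t^w=w^{-1}tw$.
\item $X=U\backslash G$, and $[g]\in X$ is the class of $g$. The map
  $(t,u)\mapsto[t^{-1}u]$ identifies $T\times U^{op}$ with an open
  subset of full measure, the \emph{open cell}, on which the invariant
  measure is $\delta_B(t)\,dt\,du$. The inner product of $L^2(X)$ is
  $\la\cdot,\cdot\ra$.
\end{itemize}

\subsection{Fourier transforms on the basic affine space}
The group $G\times T$ acts unitarily on $L^2(X)$ by
$$\theta(g,t)f([h])=\delta_B^{1/2}(t)f([t^{-1}hg]).$$
We abbreviate $\theta(1,t)$ to $\theta(t)$. When $G$ is split, the
Fourier transforms of Gelfand and Graev (see \cite{Ka}, \cite{BK})
add to this a unitary action of $W$. Gurevich and Kazhdan \cite{GK1}
constructed such an action for quasi-split $G$. Their proof takes the
unitarity of the transform for $SU_3$ from a study \cite{GK2} of the
minimal representation of $O(8)$. It obtains the braid relations with
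the help of the generic irreducibility of the principal series.

This note does two things:
\begin{itemize}
\item It removes both of these inputs. Unitarity, the braid relations
  and uniqueness all come from one lemma, proved by dominated
  convergence.
\item It repairs one clause of the theorem, which is false as stated.
\end{itemize}

\subsubsection{Whittaker map}
Let $\Psi$ be any non-degenerate character of $U^{op}$. For
$f\in\mS_c(X)$ and $t\in T$ put
$$\mW_\Psi(f)(t)=\int_{U^{op}}\theta(t)f([u])\Psi^{-1}(u)\,du.$$
The integrand has compact support, since the $U^{op}$-orbits in $X$ are
closed. It is classical (\cite{Ro}, \cite{CS}) that $\mW_\Psi$ induces
an isomorphism $\mS_c(X)_{U^{op},\Psi}\simeq\mS_c(T)$. Hence a
$G$-endomorphism $E$ of a submodule $\mS_0(X)\subset\mS_c(X)$ induces
an endomorphism $\kappa_\Psi(E)$ of $\mS_0(T)=\mW_\Psi(\mS_0(X))$, with
$\kappa_\Psi(E)\circ\mW_\Psi=\mW_\Psi\circ E$. We need this isomorphism
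only in part (2) of Theorem \ref{main}.

The group $W$ acts on functions on $T$ by
$w\cdot\varphi(t)=\varphi(t_wt^w)$. The elements $t_w$ are those of
\cite{GK1} and are recalled in Section \ref{sec:qs}. For split groups
$t_w=1$.

\subsubsection{Main Theorem}
Let $\mS_\bB(X)\subset\mS_c(X)$ be the space of Definition
\ref{def:SB}, cut out by finitely many partial Mellin transforms. This
is the space called $\mS_0(X)$ in \cite{GK1}, and
\cite[Theorem 1.2]{GK1} asserts that the Fourier transforms preserve
it. (We refer throughout to the arXiv version.) That assertion fails
already for $SL_2$, see Remark \ref{counter}. What is true is that they
map $\mS_\bB(X)$ into $\mS_c(X)$, so that the space has to be enlarged.

\begin{Thm}\label{main}
\begin{enumerate}
\item There is exactly one family of unitary operators $\Phi_w$,
  $w\in W$, on $L^2(X)$ which map $\mS_\bB(X)$ into $\mS_c(X)$ and
  satisfy
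\begin{equation}\label{request}
\left\{\begin{array}{ll}
\theta(g,t)\circ\Phi_w=\Phi_w\circ\theta(g,t^w), & g\in G,\ t\in T,\\
\Phi_{w_1}\Phi_{w_2}=\Phi_{w_1w_2}, & w_1,w_2\in W,\\
\mW_\Psi(\Phi_wf)=w\cdot\mW_\Psi(f), & f\in\mS_\bB(X).
\end{array}\right.
\end{equation}
\item Let $\mS_0(X)=\sum_w\Phi_w(\mS_\bB(X))$, or let $\mS_0(X)$ be any
  other $G\times T$-module between $\mS_\bB(X)$ and $\mS_c(X)$ that is
  stable under all $\Phi_w$. Then $\mS_0(X)$ is dense in $L^2(X)$, and
  $\{\Phi_w\}$ is the only family of unitary operators that preserves
  $\mS_0(X)$ and satisfies the first two identities of \eqref{request}
  together with
  $$\kappa_\Psi(\Phi_w)(\varphi)=w\cdot\varphi,
  \qquad w\in W,\ \varphi\in\mS_0(T).$$
\end{enumerate}
\end{Thm}

Part (2) is \cite[Theorem 1.2]{GK1} with the corrected space. It covers
the space $\mS^0(X)=\bigcap_w\Phi_w(\mS_c(X))$ of \cite{BK}, which
\cite[\S2]{GK1} mentions as an alternative choice.

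The proof has three steps.
\begin{enumerate}
\item For $SL_2$ and $SU_3$ we write down an operator
  $\Phi:\mS_\bB(X)\to\mS_c(X)$. We check that it is symmetric and
  compute its effect on $\mW_\Psi$, using only Fourier inversion and
  Tate's local functional equation. We do not show at this stage that
  $\Phi$ is bounded or invertible.
\item Applying $\Phi$ fiberwise gives a symmetric operator for each
  simple reflection of a general group $G$.
\item A $G\times T$-endomorphism of $\mS_c(X)$ that has an adjoint and
  is killed by $\mW_\Psi$ is zero (Lemma \ref{rigid}). So our operators
  satisfy every relation that holds among the simple reflections. The
  relation $s^2=1$, together with symmetry, is unitarity.
\end{enumerate}

\begin{Remark}
The reduction to rank one and the use of $\mW_\Psi$ to test relations
follow \cite{GK1}. Our operator for $SU_3$ is given by the formula of
\cite{GK2}, with the two integrations taken in the opposite order; see
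\cite{KM} for real cones and \cite{GHL} for formulas of this shape for
split groups. Lemma \ref{gauss} condenses a computation of
\cite[\S4]{GK1}. The deduction of unitarity from a Whittaker
normalization has a spectral counterpart in Shahidi's theory of local
coefficients \cite{Sh}. The limit \eqref{langlands} is a form of
Langlands' lemma on the asymptotics of matrix coefficients \cite{La}.
An operator like our $D$ is applied to unramified vectors in \cite{BK}.
No result of these papers is assumed below.
\end{Remark}

\section{On the space $\mS_\bB(X)$}\label{sec:SB}

Let $\bB$ be a finite family of triples $(L,h,\chi)$, each consisting
of a finite extension $L/F$, a closed embedding of groups
$h:L^\times\to T$ and a character $\chi$ of $L^\times$. For
$f\in\mS_c(X)$ put
$$P(h,\chi)f=\int_{L^\times}\theta(h(y))f\cdot\chi(y)\,d^\times y.$$
The common kernel $\mS_\bB(X)\subset\mS_c(X)$ of these maps is a
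$G\times T$-module. Put
$$D=\prod_{(L,h,\chi)\in\bB}\bigl(1-\chi(\varpi)\theta(h(\varpi))\bigr).$$

\begin{Prop}\label{dense}
The operator $D$ maps $\mS_c(X)$ into $\mS_\bB(X)$ and is injective on
$L^2(X)$. The spaces $D^k\mS_c(X)$, and hence $\mS_\bB(X)$, are dense
in $L^2(X)$.
\end{Prop}

\begin{proof}
The factors of $D$ commute, and each $P(h,\chi)$ kills the image of the
corresponding factor. Since $T$ acts properly on $X$, the powers of the
unitary operator $\theta(h(\varpi))$ tend weakly to zero, so it has no
eigenvectors. Thus $D$ and $D^*$ are injective, and $D$ has dense
image.
\end{proof}

\section{$G_1=SL_2$}\label{sec:SL2}

In this section and the next, $G_1$ is a group of rank one over a
finite extension $L$ of $F$, and $T_1,U_1,U_1^{op},X_1$ have the
obvious meaning, with $U_1$ upper triangular. We fix a non-trivial
character $\psi$ of $L$ and the self-dual measure, and write
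$|\cdot|=|\cdot|_L$ and $\ell(f)=\mW_\Psi(f)(1)$.

Let $G_1=SL_2(L)$ act on row vectors and put $e=(0,1)$. Then
$[g]\mapsto eg$ identifies $X_1$ with $L^2-0$. Put
$$u(r)=\begin{pmatrix}1&0\\r&1\end{pmatrix},\quad
t(c)=\diag(c,c^{-1}),\quad
n=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \Psi(u(r))=\psi(r).$$
Thus $\theta(t(c))f(v)=|c|f(cv)$. The family $\bB$ consists of the two
triples $(L,t,|\cdot|^{\pm1})$. The symplectic Fourier transform
$$\Phi f(w)=\int_{L^2}f(v)\psi(w_1v_2-w_2v_1)\,dv$$
commutes with $G_1$. In the coordinates $v=(c,cr)$ we have
\begin{equation}\label{radon:sl2}
\Phi f(e)=\int_L\psi(-c)\int_{U_1}\theta(t(c))f([nu])\,du\,dc.
\end{equation}

\begin{Prop}\label{main:sl2}
If $f,f'\in\mS_\bB(X_1)$, then
$$\Phi f\in\mS_c(X_1),\qquad \la\Phi f,f'\ra=\la f,\Phi f'\ra,\qquad
\ell(\Phi f)=\ell(f).$$
\end{Prop}

\begin{proof}
We have $\Phi f\in\mS_c(L^2)$, and $\Phi f(0)=\int f=0$ because
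$P(t,|\cdot|)f=0$. The kernel of $\Phi$ is Hermitian. Finally, Fourier
inversion in $v_2$ gives
$\int\Phi f(r,1)\psi(-r)\,dr=\int f(v_1,1)\psi(-v_1)\,dv_1$.
\end{proof}

\begin{Remark}\label{counter}
Contrary to \cite[Proposition 3.2]{GK1}, the operator $\Phi$ does not
preserve $\mS_\bB(X_1)$. Take $L=F$ and $\psi$ of conductor $\mO$. Let
$e_k$ be the characteristic function of $\varpi^k\mO^2$ and
$\sigma_k=e_k-e_{k+1}$. A finite sum $\sum c_k\sigma_k$ lies in
$\mS_\bB(X_1)$ exactly when $\sum c_k=\sum c_kq^{-2k}=0$. This holds
for
$$f=\sigma_0-(1+q^2)\sigma_1+q^2\sigma_2.$$
From $\Phi e_k=q^{-2k}e_{-k}$ we get
$$\Phi f=-\sigma_{-1}+2q^{-2}\sigma_{-2}-q^{-4}\sigma_{-3},$$
whose coefficients add up to $-(1-q^{-2})^2\ne0$. For $SL_2$ the family
in Theorem \ref{main}(1) is $\{1,\Phi\}$. By its uniqueness, no unitary
family satisfying \eqref{request} preserves $\mS_\bB(X_1)$.
\end{Remark}

\section{$G_1=SU_3$}\label{sec:SU3}

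\subsection{The group and the cone}
Let $K/L$ be a separable quadratic extension, with conjugation
$c\mapsto\bar c$, norm $\N$, trace $\T$ and quadratic character
$\chi_K$ of $L^\times$. Put $\psi_K=\psi\circ\T$. Let $G_1$ be the
special unitary group of the form
$$H(v,w)=v_1\bar w_3+v_2\bar w_2+v_3\bar w_1$$
on row vectors in $K^3$, and put $e=(0,0,1)$. Then $[g]\mapsto eg$
identifies $X_1$ with the set of non-zero isotropic vectors. The torus
$T_1$ consists of the elements $t(c)=\diag(c,\bar c/c,1/\bar c)$,
$c\in K^\times$. Put
$$u(r,z)=\begin{pmatrix}1&0&0\\-\bar r&1&0\\z&r&1\end{pmatrix}
\quad(\T z=-\N r),\qquad
n=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.$$
The elements $u(r,z)$ form $U_1^{op}$, and we take
$\Psi(u(r,z))=\psi_K(r)$. In integrals over $U_1^{op}$ the letters
$r,z$ denote the coordinates of the variable $u$. We need two facts.
\begin{itemize}
\item $|r|_K^2\le|z|_K$. So the map $u\mapsto z$ is proper, and
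  $u\to1$ when $z\to0$.
\item The open cell consists of the vectors $v=c\,eu=c(z,r,1)$, with
  measure $dv=|c|_K\,dc\,du$. Its complement $K^\times(1,0,0)$ is fixed
  pointwise by $U_1^{op}$.
\end{itemize}

Write $\rho(c)=\theta(t(\bar c))$, so that $\rho(c)f(v)=|c|_Kf(cv)$.
The family $\bB$ consists of the triples $(L,t|_{L^\times},\chi)$ with
$$\chi\in\{\chi_K,\ \chi_K|\cdot|^{\pm1},\ |\cdot|^{\pm2}\},$$
and we write $P(\chi)$ for $P(t|_{L^\times},\chi)$.

We denote the Fourier transforms on $L$ and $K$ by
$$\hat\phi(y)=\int_L\phi(x)\psi(xy)\,dx,\qquad
\mF_K\phi(z)=\int_K\phi(c)\psi_K(cz)\,dc.$$
Tate's local functional equation \cite{Ta} is used in the following
form. For each character $\mu\ne|\cdot|$ of $L^\times$ there is
$\gamma(\mu)\in\C$, which vanishes exactly when $\mu=1$, such that
\begin{equation}\label{tate}
\int_L\hat\phi(y)\mu^{-1}(y)\,dy=
\gamma(\mu)\int_{L^\times}\phi(x)\mu(x)\,d^\times x
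\end{equation}
for all $\phi\in\mS_c(L^\times)$ for which the left side converges
absolutely. Complex conjugation shows that
$\overline{\gamma(\chi_K)}=\chi_K(-1)\gamma(\chi_K)$.

The Fourier transform will be a multiple of $\mR A$, where for
$f\in\mS_c(X_1)$
$$Af(v)=\int_L\rho(x)f(v)\,\chi_K(x)\psi(x)\,dx,\qquad
\mR f(w)=\int_{X_1}f(v)\psi_K(H(v,w))\,dv.$$
Both maps commute with $G_1$, so $Af$ and $\mR f$ are locally constant.
In the coordinates $v=\bar c\,enu$, $u\in U_1$, we have
$H(v,e)=\bar c$, whence
\begin{equation}\label{radon:su3}
\mR f(e)=\int_K\psi_K(c)\int_{U_1}\theta(t(c))f([nu])\,du\,dc.
\end{equation}

\subsection{The operator $A$}
For $v\in X_1$ and $x\in L^\times$ put $f^v(x)=\chi_K(x)\rho(x)f(v)$.
Directly from the definitions,
\begin{equation}\label{ray}
(Af)^v(1/y)=|y|\,\widehat{f^v}(y),\qquad
P(\chi_K\mu)f(v)=\int_{L^\times}f^v(x)\mu(x)\,d^\times x.
\end{equation}

\begin{Lem}\label{lem:A}
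If $f\in\mS_\bB(X_1)$, then $Af\in\mS_c(X_1)$ and
$P(\chi_K)Af=P(|\cdot|^2)Af=0$.
\end{Lem}

\begin{proof}
As $\widehat{f^v}(0)=P(\chi_K|\cdot|)f(v)=0$, the function $(Af)^v$ has
compact support in $L^\times$. We have $X_1=L^\times e\Omega$ with
$\Omega\subset G_1$ compact, and only finitely many functions $f^v$
occur for $v\in e\Omega$. So $Af\in\mS_c(X_1)$. Now \eqref{tate} and
\eqref{ray} give $P(\chi_K\mu)Af=\gamma(\mu)P(\chi_K\mu)f$. Take
$\mu=1$ and $\mu=\chi_K|\cdot|^2$.
\end{proof}

\subsection{The operator $\mR$}
One integral controls both the support of $\mR f$ (for $\xi=0$) and the
value $\ell(\mR f)$ (for $\xi=1$).

\begin{Lem}\label{gauss}
There is $\lambda\ne0$ with $\bar\lambda=\chi_K(-1)\lambda$ such that
for all $\phi\in\mS_c(K^\times)$ and $\xi\in L$
$$\int_{U_1^{op}}\mF_K\phi(z)\psi_K(\xi r)\,du=
\lambda\int_{L^\times}\phi(x)\psi(\xi^2/x)\chi_K(x)\,d^\times x.$$
\end{Lem}

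\begin{proof}
The integrand on the left has compact support. We compute up to
positive constants that depend only on the measures. For fixed $r$ the
variable $z$ runs over a coset of $\ker\T$, and the annihilator of
$\ker\T$ under $\psi_K(cz)$ is $L$. By Fourier inversion the left side
is therefore
$$\int_{\mathfrak b}\int_L\phi(x)\psi(-x\N r+\xi\T r)\,dx\,dr$$
for every sufficiently large fractional ideal $\mathfrak b\subset K$.
We may assume that $\xi/x\in\mathfrak b$ whenever $\phi(x)\ne0$.
Exchange the integrals and replace $r$ by $r+\xi/x$. This gives
$\int_{\mathfrak b}\hat\phi_1(-\N r)\,dr$, where
$\phi_1(x)=\phi(x)\psi(\xi^2/x)$ lies in $\mS_c(L^\times)$. The norm
pushes $dr$ forward to $(1+\chi_K(y))\,dy$. So for large $\mathfrak b$
we obtain, by \eqref{tate},
$$\int_L\hat\phi_1(-y)(1+\chi_K(y))\,dy=
\chi_K(-1)\gamma(\chi_K)\int_{L^\times}\phi_1(x)\chi_K(x)\,d^\times x.$$
Thus $\lambda$ is a non-zero real multiple of $\gamma(\chi_K)$.
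\end{proof}

\begin{Lem}\label{lem:R}
Let $f\in\mS_c(X_1)$ and $P(\chi_K)f=P(|\cdot|^2)f=0$.
\begin{enumerate}
\item $\mR f\in\mS_c(X_1)$.
\item If $f$ is supported in the open cell, then
$$\ell(\mR f)=\lambda\int_{L^\times}\ell(\rho(x)f)\,
\psi(1/x)\chi_K(x)\,d^\times x.$$
\end{enumerate}
\end{Lem}

\begin{proof}
For $b\in L^\times$ and $g\in G_1$ we have
\begin{equation}\label{R:cell}
\mR f(b\,eg)=\int_{U_1^{op}}\int_Kf(c\,eug)\,|c|_K\,\psi_K(bcz)\,dc\,du.
\end{equation}

(1) Near the origin $\mR f$ equals $\int f\,dv$, which is zero because
$P(|\cdot|^2)f=0$. It remains to bound the support. Since
$X_1=L^\times e\Omega$ and $f$ has finitely many translates under
$\Omega$, it suffices to show that $\mR f(be)=0$ for large $|b|$.

We claim that, for $g=1$ and $|b|$ large, the inner integral in
\eqref{R:cell} does not change when $f(c\,eu)$ is replaced by $f(ce)$.
Put $\|v\|=\max|v_i|_K$. Choose $0<\epsilon\le1$ such that $f(v)=0$ for
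$\|v\|<\epsilon$ and $u$ fixes $f$ for $|z|_K<\epsilon$. The claim is
clear if $|z|_K<\epsilon$. Otherwise $1\le\|eu\|\le|z|_K/\epsilon$, so
both $f(c\,eu)$ and $f(ce)$ vanish unless $|cz|_K\ge\epsilon^2$. As
functions of $c$, both are invariant under an open compact subgroup of
$K^\times$ that does not depend on $u$. Averaging $\psi_K(bcz)$ over
this subgroup shows that both integrals vanish once $|b|$ exceeds a
bound independent of $u$. This proves the claim.

So for large $|b|$ we have $\mR f(be)=\int\mF_K\phi(z)\,du$ with
$\phi(c)=|b|_K^{-1}\rho(c/b)f(e)$. By Lemma \ref{gauss} with $\xi=0$
this is $\lambda|b|_K^{-1}\chi_K(b)P(\chi_K)f(e)=0$.

(2) Put $b=1$ and $g=u'\in U_1^{op}$ in \eqref{R:cell}. The inner
integral vanishes unless $uu'$ lies in a fixed compact set. There it is
the value at $z$ of one of finitely many functions in $\mS_c(K)$. So it
has compact support in $(u,u')$, and we may integrate against
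$\Psi^{-1}(u')\,du'$ first. This gives
$$\ell(\mR f)=\int_{U_1^{op}}\mF_K\phi(z)\psi_K(r)\,du,\qquad
\phi(c)=\ell(\rho(c)f),\quad \phi\in\mS_c(K^\times).$$
Apply Lemma \ref{gauss} with $\xi=1$.
\end{proof}

\subsection{The operator $\Phi$}
For $f\in\mS_\bB(X_1)$ put $\Phi f=\bar\lambda^{-1}\mR Af$.

\begin{Prop}\label{main:su3}
If $f,f'\in\mS_\bB(X_1)$, then
$$\Phi f\in\mS_c(X_1),\qquad \la\Phi f,f'\ra=\la f,\Phi f'\ra,\qquad
\ell(\Phi f)=\ell\bigl(\theta(t(-1))f\bigr).$$
\end{Prop}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:A} and \ref{lem:R}(1).

The function $f''=\mR\rho(-1)f'$ lies in $\mS_c(X_1)$ by Lemma
\ref{lem:R}(1), and $\la\mR Af,f'\ra=\la Af,f''\ra$. As
$f(xv)\overline{f''(v)}$ has compact support in $L^\times\times X_1$,
the integral defining $A$ can be taken outside. Replacing $v$ by $v/x$,
we find that $\la\mR Af,f'\ra$ equals
$$\int_L\frac{\chi_K(x)}{|x|^2}
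\left(\iint f(v)\overline{f'(w)}\,
\psi\Bigl(x+\frac{\T H(v,w)}{x}\Bigr)\,dv\,dw\right)dx.$$
If we exchange $f$ with $f'$ and conjugate, the substitution
$x\mapsto-x$ shows that this expression is multiplied by $\chi_K(-1)$.
Since $\bar\lambda=\chi_K(-1)\lambda$, the operator $\Phi$ is
symmetric.

For the last identity choose $u_0\in U_1^{op}$ with $\Psi(u_0)\ne1$.
Replacing $f$ by $f-\theta(u_0,1)f$ multiplies both sides by
$1-\Psi(u_0)$, and the new function vanishes outside the open cell. So
we may assume that $f$, and hence $Af$, is supported in the open cell.
Then $k(x)=\chi_K(x)\ell(\rho(x)f)$ lies in $\mS_c(L^\times)$, and
\eqref{ray} gives $\chi_K(y)\ell(\rho(1/y)Af)=|y|\hat k(y)$. By Lemma
\ref{lem:R}(2) and Fourier inversion,
$$\ell(\mR Af)=\lambda\int_L\hat k(y)\psi(y)\,dy=\lambda k(-1)
=\bar\lambda\,\ell(\rho(-1)f).\qedhere$$
\end{proof}

\section{Quasi-split groups}\label{sec:qs}

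\subsection{Root rays}
We use the following standard structure theory, see \cite[\S4.1]{BT}.
A \emph{ray} $a$ is the set of relative roots on a half-line, so it is
$\{\alpha\}$ or $\{\alpha,2\alpha\}$. Let $U_a$ be its root subgroup,
$s_a\in W$ its reflection, and $G_a$ the group generated by $U_a$ and
$U_{-a}$. There is a finite separable extension $L_a/F$ and an
isomorphism $\phi_a:G_1\to G_a$, algebraic over $F$, taking
$T_1,U_1,U_1^{op}$ to $T\cap G_a,U_a,U_{-a}$. Here $G_1$ is $SL_2$ over
$L_a$ for a ray of the first kind and $SU_3$ over $L_a$ for a ray of
the second kind. Put $h_a=\phi_a\circ t$.

Another choice of $\phi_a$ changes $h_a$ only by an $F$-isomorphism of
the fields involved. Up to such isomorphisms,
\begin{equation}\label{coroots}
h_a(x)^w=h_{w^{-1}a}(x),\qquad h_{-a}(x)=h_a(x)^{-1}
\qquad(x\in L_a^\times).
\end{equation}
For simple $a$ we arrange that $\Psi\circ\phi_a$ is the character of
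$U_1^{op}$ used in Section \ref{sec:SL2} or \ref{sec:SU3}. This is done
by composing $\phi_a$ with conjugation by a suitable matrix
$\diag(\beta,1)$ or $\diag(\beta,1,1/\bar\beta)$, which does not change
$h_a$.

\subsection{The action of $W$ on functions on $T$}
Put $t_a=h_a(-1)$ if $a=\{\alpha,2\alpha\}$, and $t_a=1$ otherwise. Let
$t_w$ be the product of the $t_a$ over the positive rays $a$ with
$wa<0$. By \eqref{coroots} we have $t_a=t_a^{-1}=t_{-a}$ and
$t_a^w=t_{w^{-1}a}$. The element $w_1w_2$ changes the sign of $a$ if
and only if exactly one of the following holds: $w_2$ changes the sign
of $a$, or $w_1$ changes the sign of $w_2a$. Hence
$t_{w_1w_2}=t_{w_2}t_{w_1}^{w_2}$, and
$w\cdot\varphi(t)=\varphi(t_wt^w)$ defines an action of $W$.

\section{Generalized Fourier transforms}

\subsection{The space $\mS_\bB(X)$}
\begin{Def}\label{def:SB}
For a ray $a$, let $\bB_a$ be the family of Section \ref{sec:SL2} or
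\ref{sec:SU3} transported by $\phi_a$, and put $\mS_a=\mS_{\bB_a}(X)$.
Let $\bB$ be the disjoint union of the $\bB_a$ over all rays, so that
$\mS_\bB(X)=\bigcap_a\mS_a$.
\end{Def}

The characters in $\bB_a$ are real-valued and are permuted by
inversion. So \eqref{coroots} gives $\mS_{-a}=\mS_a$, and one may use
only positive rays, as in \cite{GK1}. It also shows that the operator
$D$ attached to $\bB$ in Section \ref{sec:SB} is self-adjoint and comes
from a $W$-invariant element of the group algebra $\C[T]$.

\subsection{The Whittaker map detects operators}
\begin{Lem}\label{rigid}
Let $E,E'$ be $G\times T$-endomorphisms of $\mS_c(X)$ such that
$\la Ef,f'\ra=\la f,E'f'\ra$ for all $f,f'$. If $\mW_\Psi\circ E=0$,
then $E=0$.
\end{Lem}

\begin{proof}
Choose $\tau\in T$ such that $\tau^ku\tau^{-k}\to1$ as $k\to+\infty$
for all $u\in U^{op}$. For $k\in\mathbb Z$ put
$C^kf([g])=f([\tau^kg\tau^{-k}])$. The operator $C^k$ is a multiple of
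$\theta(\tau^{-k},\tau^{-k})$, so it commutes with $E$ and $E'$. Put
$\mW_1(f)(t)=\int_{U^{op}}\theta(t)f([u])\,du$.

Up to a positive factor, $\mW_\Psi(C^{-k}f)(t)$ equals
$$\int_{U^{op}}\theta(t)f([u])\Psi^{-1}(\tau^ku\tau^{-k})\,du,$$
which tends to $\mW_1(f)(t)$ as $k\to+\infty$. Hence $\mW_1\circ E=0$.

Next, $f$ is integrable and $f'$ is bounded, so dominated convergence
gives
\begin{equation}\label{langlands}
\begin{split}
\la f,C^kf'\ra&=\int_T\int_{U^{op}}f([t^{-1}u])\,
\overline{f'([t^{-1}\tau^ku\tau^{-k}])}\,\delta_B(t)\,du\,dt\\
&\longrightarrow\int_T\mW_1(f)(t)\,\overline{\theta(t)f'([1])}\,dt.
\end{split}
\end{equation}
Passing to the limit in $\la Ef,C^kf'\ra=\la f,C^kE'f'\ra$, we obtain
$$0=\int_T\mW_1(f)(t)\,\overline{\theta(t)E'f'([1])}\,dt.$$
Every element of $\mS_c(T)$ is $\mW_1(f)$ for some $f$ supported in the
open cell. So $E'f'([1])=0$ for all $f'$. As $E'$ commutes with $G$, it
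is zero, and then so is $E$.
\end{proof}

\subsection{The operators for simple reflections}
Let $a$ be a simple ray and $P_a\supset B$ the parabolic subgroup whose
Levi factor has derived group $G_a$. Let $U^a$ be its unipotent radical
and $U^{-a}$ the opposite radical. For $f\in\mS_c(X)$ and $g\in G$
define $f_g\in\mS_c(X_1)$ by $f_g(em)=f([\phi_a(m)g])$. These are the
restrictions of $f$ to the fibers of $X\to G_aU^a\backslash G$.

If $f\in\mS_a$, then $f_g\in\mS_\bB(X_1)$ for all $g$. Since $\Phi$
commutes with $G_1$, there is a unique function $\Phi_af$ on $X$ with
$$(\Phi_af)_g=\Phi(f_g),\qquad g\in G.$$

\begin{Prop}\label{simple}
Let $s=s_a$ and $f,f'\in\mS_a$.
\begin{enumerate}
\item $\Phi_af\in\mS_c(X)$ and $\la\Phi_af,f'\ra=\la f,\Phi_af'\ra$.
\item $\theta(g,t)\Phi_af=\Phi_a\theta(g,t^s)f$ for $g\in G$, $t\in T$.
\item $\mW_\Psi(\Phi_af)=s\cdot\mW_\Psi(f)$.
\item If also $f\in\mS_b$ for a ray $b\ne\pm a$, then
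  $\Phi_af\in\mS_{sb}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) By construction $\Phi_a$ commutes with $G$. So an open compact
subgroup fixing $f$ also fixes $\Phi_af$. Modulo this subgroup only
finitely many fibers meet the support of $f$. Both assertions now
follow from Propositions \ref{main:sl2} and \ref{main:su3}, the second
by integration over $G_aU^a\backslash G$.

(2) Put $Mf([g])=\int_{U_a}f([\phi_a(n)ug])\,du$, and let $\delta_a(t)$
be the modulus of $u\mapsto tut^{-1}$ on $U_a$. Since $s$ permutes the
positive rays other than $a$, we have
$\delta_B^{1/2}(t)\delta_a^{-1}(t)=\delta_B^{1/2}(t^s)$. A change of
variable then gives $\theta(t)M=M\theta(t^s)$. By \eqref{radon:sl2} and
\eqref{radon:su3}, the function $\Phi_af$ is a constant multiple of
$$\int_{L_a}\psi(-c)\,M\theta(h_a(c))f\,dc\qquad\text{or}\qquad
\int_K\psi_K(c)\,M\theta(h_a(c))A_af\,dc,$$
where $A_af=\int_{L_a}\theta(h_a(x))f\cdot\chi_K(x)\psi(x)\,dx$. The
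operators $\theta(h_a(c))$ and $A_a$ commute with $T$, and (2) follows.

(3) As $U^{op}=U_{-a}U^{-a}$, we have
$\mW_\Psi(f)(1)=\int_{U^{-a}}\ell(f_u)\Psi^{-1}(u)\,du$. So
Propositions \ref{main:sl2} and \ref{main:su3} give
$\mW_\Psi(\Phi_af)(1)=\mW_\Psi(f)(t_a)$. Replace $f$ by $\theta(t^s)f$
and use (2).

(4) We may take $h_{sb}(y)=h_b(y)^s$. For $\chi$ occurring in $\bB_b$,
part (2) gives
$$P(h_{sb},\chi)(\Phi_af)([g])=\int_{L_b^\times}
\Phi\bigl((\theta(h_b(y))f)_g\bigr)(e)\,\chi(y)\,d^\times y.$$
The set of $p\in P_a$ with $f([pg])\ne0$ is compact modulo $U$. The
modular character of $P_a$ is trivial on $G_aU^a$, and on $h_b(y)$ it
is a non-zero power of $|y|$, because $b\ne\pm a$. Hence the locally
constant map $y\mapsto(\theta(h_b(y))f)_g$ has compact support. The
integral is thus a finite sum, equal to
$\Phi\bigl((P(h_b,\chi)f)_g\bigr)(e)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
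\emph{Relations.} Call an endomorphism $\Theta$ of $\mS_c(X)$ a
\emph{lift} of a simple reflection $s$ if it is symmetric and
$$\theta(g,t)\Theta=\Theta\,\theta(g,t^s),\qquad
\mW_\Psi(\Theta f)=s\cdot\mW_\Psi(D^2f).$$
Lifts commute with $D$, since $D$ is $W$-invariant. By Propositions
\ref{dense} and \ref{simple}, the operator
$\Theta_a=\Phi_aD^2=D\Phi_aD$ is a lift of $s_a$.

Let $\Theta_1,\dots,\Theta_k$ be lifts of simple reflections with
$s_1\cdots s_k=1$. The operators $E=\Theta_1\cdots\Theta_k-D^{2k}$ and
$E'=\Theta_k\cdots\Theta_1-D^{2k}$ commute with $G\times T$ and are
adjoint to each other, and $\mW_\Psi\circ E=0$. By Lemma \ref{rigid},
\begin{equation}\label{relation}
\Theta_1\cdots\Theta_k=D^{2k}.
\end{equation}

\emph{Unitarity.} In particular $\Theta_a^2=D^4$, so for
$f\in\mS_c(X)$
$$\|\Phi_aD^2f\|^2=\la\Theta_a^2f,f\ra=\|D^2f\|^2.$$
Thus $\Phi_a$ extends from the dense $G\times T$-module $D^2\mS_c(X)$
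to an isometry $\Phi_{s_a}$ of $L^2(X)$. It satisfies the first
identity of \eqref{request}, and so commutes with $D$. It agrees with
$\Phi_a$ on all of $\mS_a$, because there
$D^2\Phi_{s_a}f=\Phi_aD^2f=D^2\Phi_af$ and $D$ is injective.

By \eqref{relation} and the density of $D^{2k}\mS_c(X)$, we have
$\Phi_{s_1}\cdots\Phi_{s_k}=1$ whenever $s_1\cdots s_k=1$. So
$s_a\mapsto\Phi_{s_a}$ extends to a unitary representation
$w\mapsto\Phi_w$ of $W$, which satisfies the first two identities of
\eqref{request}.

\emph{The Whittaker identity.} Let $f\in\mS_\bB(X)$. We show by
induction on the length of $w$ that $\Phi_wf\in\mS_c(X)$, that
$\mW_\Psi(\Phi_wf)=w\cdot\mW_\Psi(f)$, and that $\Phi_wf\in\mS_b$ for
every positive ray $b$ with $w^{-1}b>0$. Assume this for $w$, and let
$a$ be a simple ray such that $s_aw$ is longer than $w$. Then
$w^{-1}a>0$, so $\Phi_wf\in\mS_a$. Parts (1) and (3) of Proposition
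\ref{simple} give the first two assertions for $s_aw$. If $b>0$ and
$(s_aw)^{-1}b>0$, then $b\ne a$, so $s_ab>0$ and
$\Phi_wf\in\mS_{s_ab}$. Part (4) gives $\Phi_{s_aw}f\in\mS_b$.

\emph{Uniqueness.} Let $\{\Phi'_w\}$ be another family as in part (1).
The unitary involution $\Phi'_{s_a}$ is self-adjoint, so
$\Phi'_{s_a}D^2$ is a lift of $s_a$. By \eqref{relation},
$\Phi'_{s_a}\Phi_{s_a}D^4=D^4$ on $\mS_c(X)$. Hence
$\Phi'_{s_a}=\Phi_{s_a}$ for all simple $a$. This proves part (1).

\emph{Part (2).} Let $f\in\mS_0(X)$ and put
$\varphi=\mW_\Psi(\Phi_wf)-w\cdot\mW_\Psi(f)\in\mS_c(T)$. Let $D$ act
on $\mS_c(T)$ through translations. It commutes with $\mW_\Psi$ and
with the action of $W$, and it is injective by the argument of
Proposition \ref{dense}. Since $Df\in\mS_\bB(X)$, part (1) gives
$D\varphi=0$. So $\varphi=0$, which is the formula for
$\kappa_\Psi(\Phi_w)$. As $\mS_\bB(X)\subset\mS_0(X)\subset\mS_c(X)$,
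density follows from Proposition \ref{dense} and uniqueness from
part (1). \qed

\end{document}
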